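# Jarzynski Equality and Large Deviations of Work for Strongly Driven Quantum Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jarzynski equality holds for systems of any size. For interacting quantum fields driven over a finite time, however, the underlying work distribution has been accessible mainly through perturbative expansions. We study scalar phi-four theory in 1+1 dimensions, without ultraviolet cutoff, at any positive temperature, and with a time-dependent coupling of arbitrary strength. We prove that the cumulant generating function of work per unit length has a thermodynamic limit, which is analytic between the normalization point and the Jarzynski point. This yields a large deviation law for work with an exact Crooks symmetry. For weak driving of a large system the work distribution becomes a compound Poisson law, whose first-order truncation is the known one-loop result. In 3+1 dimensions we establish the thermodynamic limit at every order of renormalized perturbation theory.

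## I. Introduction

Thermodynamics describes large systems without reference to their microscopic dynamics, whereas quantum field theory supplies such dynamics for infinitely many degrees of freedom. In equilibrium the two meet in the thermodynamic limit. The logarithm of the partition function grows in proportion to the volume, and phase transitions appear as singularities of the coefficient.

Away from equilibrium, the closest analog of the partition function is the generating function of work, $G(z)=\langle e^{-zW}\rangle$. Normalization fixes its value at $z=0$. The Jarzynski equality [1] fixes its value at the inverse temperature,

$$G(\beta)=e^{-\beta\Delta F},\tag{1}$$

and the Crooks theorem [2] relates the values in between to those of the reversed process. For quantum systems both statements hold when $W$ is the difference of two energy measurements [3].

Bartolotta and Deffner [4] brought this formalism to interacting fields. They considered a $\lambda(t)\phi^4$ theory that is free before and after the drive, and verified both theorems at leading order. They also suggested that the theorems survive beyond perturbation theory. Their distribution has the form $(1-\int\rho)\,\delta(W)+\rho(W)$, where $\rho$ is proportional to $\lambda^2$ and to the volume. It therefore ceases to be a probability distribution for large systems, however weak the coupling.

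Several advances have followed. The fluctuation theorems were derived for localized unitaries acting on thermal fields, with exact distributions for drives linear in the field [5]. Contour expansions of $\ln G$ were developed [6] and shown to respect the Crooks symmetry at each order [7]. More recently, the scaling of work cumulants was obtained by the renormalization group for $O(N)$ models, and exactly for Gaussian fields [8]. Large deviations of work have been studied for sudden quenches from ground states [9]. Rigorous thermodynamic limits of related generating functions are known for spin chains [10], where the proofs rely on bounded interactions.

To our knowledge, it has not been shown for any interacting relativistic field under finite-time driving that $\ln G$ has a thermodynamic limit, or that this limit is free of singularities. In the following we prove both statements for $\phi^4$ theory in 1+1 dimensions, and more generally for every polynomial interaction that is bounded below. The strength and duration of the drive, the mass, and the temperature are arbitrary.

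Section II fixes the formalism and Sec. III specifies the drives. The main theorem is stated in Sec. IV, and Sec. V derives its consequences for large deviations. Section VI treats weak driving and the four-dimensional theory, and Sec. VII concludes. The technical proofs are in Appendices A–E.

## II. Preliminaries: Two-Time Measurements on a Thermal Field

We set $\hbar=c=1$ and consider a real scalar field of mass $m>0$ on the line, with free Hamiltonian $H_0$. Let $\mathfrak M(I)$ be the von Neumann algebra generated by the Weyl operators $e^{i\Phi(f)}$. Here $\Phi(f)=\phi(f_1)+\pi(f_2)$, and the real test functions $f_1,f_2$ are supported in the open interval $I$. An operator is *local* if it lies in $\mathfrak M(I)$ for a bounded $I$.

The free thermal state is represented by a vector $\Omega$. The free evolution is $\alpha_t(A)=e^{it\mathcal L}Ae^{-it\mathcal L}$, with $\mathcal L\Omega=0$. On the strip $\mathbb S=\{0\le\mathrm{Re}\,z\le\beta\}$ we define

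$$F_z(A,B)=\langle e^{-\bar z\mathcal L/2}A\Omega,\,e^{-z\mathcal L/2}B\Omega\rangle .\tag{2}$$

We use the following standard facts [11,12].

**(F1)** $F_z$ is continuous on $\mathbb S$, analytic inside, and obeys the KMS condition $F_{\beta-z}(A,B)=F_z(B^\dagger,A^\dagger)$. For real $s$ and $\sigma=s/\beta$, Hölder's inequality then gives

$$|F_s(A,B)|\le(\|A\Omega\|\,\|B\Omega\|)^{1-\sigma}(\|A\|\,\|B\|)^{\sigma}.\tag{3}$$

**(F2)** Algebras of disjoint intervals commute, and $\alpha_t$ widens an interval by $|t|$ on each side.

**(F3)** For bounded $I$, the vacuum and thermal representations give the same algebra $\mathfrak M(I)$.

**(F4)** $\mathfrak M(a,b)$ and $\mathfrak M(b,c)$ generate $\mathfrak M(a,c)$. This holds because functions vanishing near a point are dense in the Sobolev spaces $H^{\pm1/2}(\mathbb R)$.

Let $S$ be the interaction-picture propagator of a drive that begins and ends with $H_0$. In a finite box with Gibbs state $\hat\rho_0$, two projective energy measurements give $G(z)=\mathrm{tr}\{S^\dagger e^{-zH_0}Se^{zH_0}\hat\rho_0\}$. In the present notation this reads

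$$G(z)=\int e^{-zW}\mathcal P(dW)=F_z(S,S).\tag{4}$$

As in Ref. [5], we use Eq. (4) directly on the infinite line. The work distribution $\mathcal P$ is thus the spectral measure of $\mathcal L$ in the vector $S\Omega$.

## III. Driven Field Theories

We drive a region of length $L$ with the Hamiltonian

$$H(t)=H_0+\lambda(t)V_{[0,L]},\qquad V_J=\int_J :\!P(\phi(x))\!:dx .\tag{5}$$

Here $P$ is a real polynomial that is bounded below, such as $\phi^4/4!$. The protocol $\lambda\ge0$ is bounded, vanishes outside $[0,\tau]$, and consists of finitely many monotone pieces. The bump function of Ref. [4] is an example. As in that work, $\Delta F=0$.

We fix any length $\ell\ge16\tau$ and let $L$ run through its multiples. Taking $\ell$ as the unit of length, we have integer $L$ and $\tau\le1/16$. Translation by one unit is denoted by $\theta$.

**Lemma 1.** *The propagator $S_L$ exists as a strong limit of propagators of step protocols, and it is unitary. For $L=N+1$ it equals, up to a translation,*

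$$S_L=U\,\Gamma_0\Gamma_1\cdots\Gamma_{N-1}\,\theta^N(U'),\qquad \Gamma_j=\theta^j(DX).\tag{6}$$

*The unitaries $X,U'\in\mathfrak M(-\frac14,\frac14)$, $D\in\mathfrak M(\frac1{32},\frac{31}{32})$ and $U\in\mathfrak M(-\frac54,-\frac1{32})$ do not depend on $N$.*

Thus $D$ acts within a unit cell and $X$ acts on the seam between two cells. Propagators of this kind were constructed in Ref. [13], and Appendix A gives a short proof for our protocols.

Let a superscript $R$ refer to the reversed protocol $\lambda(\tau-t)$. Its propagator is the time reverse of $\alpha_{-\tau}(S_L^\dagger)$. The thermal state is invariant under time translation and time reversal, so $G_L^R(s)=F_s(S_L^\dagger,S_L^\dagger)$. By (F1),

$$G_L^R(z)=G_L(\beta-z),\qquad G_L(\beta)=1 .\tag{7}$$

These are the Crooks and Jarzynski relations, now nonperturbatively. Given Lemma 1, this step is the KMS argument of Ref. [5]. It says nothing about the size of $G_L$ inside the strip, which is our main concern.

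## IV. Work in the Thermodynamic Limit

**Theorem 1.** *For all $m,\beta>0$ and every drive of the form (5), there are a neighborhood $\mathcal U$ of $[0,\beta]$ in $\mathbb S$, a constant $\kappa>0$, and functions $g$ and $c$ such that*

$$G_L(z)=c(z)\,e^{Lg(z)}\left[1+O(e^{-\kappa L})\right]\tag{8}$$

*uniformly on $\mathcal U$. Both functions are continuous on $\mathcal U$ and analytic in its interior. On $[0,\beta]$, $g$ is real and $c>0$. Moreover,*

$$g(0)=g(\beta)=0,\qquad g^R(z)=g(\beta-z).\tag{9}$$

The function $g$ plays the role of a bulk free energy for work, and $\ln c$ that of a boundary term. The tilted distributions $e^{-sW}\mathcal P_L/G_L(s)$ interpolate between the forward and the reversed process. The theorem states that they do so without a phase transition.

*Calculational approach.* The real-time evolution has no positive path integral and no small parameter. The usual method for spin chains [10] continues local operators to imaginary time, which is not possible for a field. We proceed instead in four steps.

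1. We read the thermal state along the spatial direction, using Nelson symmetry [12]. A pair of local operators inserted into $F_s$ becomes an operator on the Fock space of a circle of length $\beta$. Multiple reflections [14,15] bound its norm (Appendix B).
2. We approximate the seam $X$ by sums of products that leave a small gap. The approximation converges only strongly, but we construct a norm in which this suffices. The operator that adds one driven cell is then compact (Appendix C).
3. The KMS condition shows that two driven half-lines cannot be joined with zero weight. A cone argument of Krein–Rutman type [16] then gives a simple dominant eigenvalue (Appendix C).
4. A renewal expansion extends the result to complex $z$ (Appendix D).

Contracting real-time evolution along space is a familiar idea for tensor networks [17]. The new ingredients here are the compactness in step 2 and the irreducibility in step 3.

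## V. Analytic Properties

By Hölder's inequality $g$ is convex on $[0,\beta]$. We put $w_+=-g'(0^+)$ and $w_-=-g'(\beta^-)$, allowing infinite values. Equation (9) gives $w_-=-w_+^R$.

**Corollary 1.**

*(a) $W/L$ converges in probability to $w_+$. Under the Jarzynski weight $e^{-\beta W}\mathcal P_L$ it converges to $w_-$.*

*(b) If the drive changes the expectation value of any local observable in the bulk, then $g$ is strictly convex and $w_-<0<w_+$.*

*(c) For $w_-<w<w_+$,*

$$\lim_{L\to\infty}\frac1L\ln\mathcal P_L(W\le wL)=-I(w),\qquad I(w)=\max_{0\le s\le\beta}\,[-sw-g(s)],\tag{10}$$

*and the rate functions obey*

$$I^R(-w)=I(w)+\beta w.\tag{11}$$

*Proof.* (a) Since $G_L(0)=1$, we have $c(0)=1$. Equation (8) then gives $G_L(x/L)\to e^{-xw_+}$ for $x>0$. Taking $x=1$ and $x=2$ shows that $\langle(e^{-W/L}-e^{-w_+})^2\rangle\to0$. The second statement follows from Eq. (7).

(b) Average the observable over its integer translates in the driven region. By Lemma 1 and the exponential clustering in Lemma 2 below, the average has variance $O(1/L)$ both before and after the drive. Its two means differ. Hence it has spectral projections $E_L$ with $\|E_LS_L\Omega\|\to0$ and $\|(1-E_L)\Omega\|\to0$.

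Let $S_L'$ be the image of $S_L$ under modular conjugation. It is a unitary that commutes with all local operators, and $G_L(\beta/2)=\langle S_L'S_L\Omega,\Omega\rangle$. This is at most the sum of the two norms above, so it tends to zero. Since $c>0$, we get $g(\beta/2)<0$. An analytic convex function that is not affine is strictly convex.

(c) The upper bound is $\mathcal P_L(W\le wL)\le e^{swL}G_L(s)$. For the lower bound take $w_-<w'<w$, and choose $s\in(0,\beta)$ with $-g'(s)=w'$. By Eq. (8), $G_L(s+x/L)/G_L(s)\to e^{-xw'}$, so the tilted distribution concentrates at $w'$. Undoing the tilt, as in the Gärtner–Ellis theorem [18], gives

$$\mathcal P_L(|W/L-w'|<\delta)\ge e^{-L[I(w')+\beta\delta+o(1)]}.$$

Now let $\delta\to0$ and $w'\to w$. Equation (11) follows from Eq. (9). ∎

Equation (10) covers the whole range between the typical work and the rare values that dominate the Jarzynski average.

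## VI. Example: weak driving

*Resummation in the volume.* Expand the interaction in thermal Wick powers, $:\!P(\phi)\!:\;=\sum_jc_j:\!\phi^j\!:_\beta$. Put $\omega=(m^2+k^2)^{1/2}$, $n_-=1/(e^{\beta\omega}-1)$ and $n_+=1+n_-$, and define

$$\varrho(W)=\Big|\int dt\,\lambda(t)e^{iWt}\Big|^2\sum_{j\ge1}j!\,c_j^2\sum_{\epsilon_i=\pm}\int\prod_{i=1}^j\frac{dk_i\,n_{\epsilon_i}(\omega_i)}{4\pi\omega_i}\;2\pi\delta\Big(\sum_ik_i\Big)\,\delta\Big(W-\sum_i\epsilon_i\omega_i\Big).\tag{12}$$

For $P=\phi^4/4!$ this is the one-dimensional version of the distribution of Ref. [4], per unit length. The term $j=4$ contains the five tree processes. The term $j=2$ contains the loop processes, here with vacuum normal ordering.

**Corollary 2.** *Let $\lambda(t)$ be $\lambda_0$ times a fixed protocol. Uniformly on $[0,\beta]$,*

$$g(s)=\int dW\,\varrho(W)\,(e^{-sW}-1)+O(\lambda_0^3|\ln\lambda_0|^3).\tag{13}$$

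*Let $\lambda_0\to0$ and $L\to\infty$ with $\lambda_0^2L$ fixed, so that $\rho=L\varrho$ is fixed. Then $\mathcal P_L$ converges weakly to the compound Poisson law*

$$e^{-\int\rho}\Big[\delta+\rho+\frac1{2!}\,\rho*\rho+\cdots\Big].\tag{14}$$

The proof is in Appendix E. The leading term of Eq. (13) agrees with the formal expansion of Ref. [6]; the new part is the error bound in infinite volume. Truncating Eq. (14) at first order in $\rho$ returns the result of Ref. [4], whose restriction $\int\rho<1$ is no longer needed.

*Four dimensions.* In 3+1 dimensions the continuum limit of lattice $\phi^4$ theory is free [19], so we work with formal power series. We take a smooth, compactly supported $\lambda(t)$. Its spatial profile is $\sum_j\chi(\mathbf x-j)$ with $j\in\{1,\dots,L\}^3$, where the translates of the test function $\chi$ form a partition of unity.

Epstein–Glaser renormalization [20] provides a unitary formal series $S_L$, covariant under translations and time reversal. Its coefficients are Wick polynomials with compactly supported distributional kernels. It factorizes over spacelike separated parts of the coupling function. The free thermal state extends to such polynomials as a KMS state [21]. Hence Eq. (7) holds at every order, as expected from Ref. [7].

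**Proposition 1.** *For $0<s<\beta$, every coefficient of $L^{-3}\ln G_L(s)$ converges as $L\to\infty$, and the limit obeys $g^R(s)=g(\beta-s)$.*

*Proof.* Give each cell $j$ its own amplitude, and consider the coefficient in $\ln G_L$ of a monomial of degree $n$. Group its cells into clusters by linking those whose supports lie within distance $\tau+1$. The $S$-matrix factorizes over the clusters, and only finitely many clusters occur up to translation.

For $0<s<\beta$ the propagators between $S_L^\dagger$ and $S_L$ are smooth. By Wick's theorem, the coefficient is therefore a finite sum of fixed, compactly supported distributions applied to products of propagators between different clusters. These propagators and their derivatives are $O(e^{-md/2})$ at distance $d$.

If the propagators crossing some bipartition of the clusters are set to zero, then $G_L$ factorizes and the coefficient vanishes. A set of cells of diameter $d$ has a bipartition with a gap of at least $d/n-O(1)$. The coefficient is thus $O(e^{-md/2n})$. This is summable over the relative positions of the cells, and translation invariance gives the limit. The symmetry follows from Eq. (7). ∎

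## VII. Concluding remarks

We have shown that the work done on a driven $\phi^4$ field in 1+1 dimensions has an analytic generating function per unit length, at every coupling and every positive temperature. The Crooks theorem survives the thermodynamic limit as a symmetry of the rate function. The leading-order distribution of Ref. [4] reappears as the jump distribution of a Poisson process.

Some questions remain open. We have not determined the rate function outside $(w_-,w_+)$, nor proved that these endpoints are finite for every protocol. The field is assumed to be free before and after the drive, and interacting endpoints would require an analog of Lemma 2 for interacting thermal states. In four dimensions our statement holds only order by order.

The proof of Theorem 1 uses the drive only through the factorization (6). It therefore applies equally to other periodic arrays of local operations on a thermal field.

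## Appendix A: Propagator and Causal Factorization

We work in the vacuum representation, which suffices by (F3). For a finite union $J$ of bounded intervals, the following facts are known [14].

- $V=V_J$ is a self-adjoint function of the time-zero field in $J$, and it is additive in $J$.
- $V$ is bounded on each spectral subspace $H_0\le E$.
- For $\lambda\ge0$, the operator $H(\lambda)=H_0+\lambda V$ is bounded below and essentially self-adjoint on $D(H_0)\cap D(V)$.

*Existence.* It suffices to treat one monotone piece. Taking adjoints and complex conjugates exchanges increasing and decreasing pieces. So let $\lambda$ be nonincreasing on $[0,T]$ and positive on $[0,T)$. Let $U_n$ be the propagators of step functions that sample $\lambda$ on finer and finer grids.

The lower bounds on $H(\lambda+1)$ and $H(2\lambda)$ give

$$-V\le H(\lambda)+C,\qquad H_0\le2H(\lambda)+C .$$

A downward step of size $\delta$ therefore multiplies $\langle H+C\rangle$ by at most $1+\delta$. For initial vectors in $D(H_0)\cap D(V)$, it follows that $\langle H_0\rangle$ stays bounded, uniformly in $n$ and $t$.

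On $[0,T-\varepsilon]$ we also have $V\le C_\varepsilon(H(\lambda)+C)$. The Hamiltonians then share a form domain $\mathcal Q$, on which $U_n$ and $U_n^\dagger$ are uniformly bounded. By Duhamel's formula they are Cauchy sequences of maps $\mathcal Q\to\mathcal Q^*$. Since $\|\xi\|^2\le\|\xi\|_{\mathcal Q}\|\xi\|_{\mathcal Q^*}$, they converge strongly.

On $[T-\varepsilon,T]$, splitting a vector $\xi$ at $H_0=E$ gives

$$\|(U_n-1)\xi\|\le2\big(\langle\xi,H_0\xi\rangle/E\big)^{1/2}+\varepsilon C_E\|\xi\|,$$

and the same bound holds for $U_n^\dagger$. Together with the energy bound, this shows that $U_n(T,0)$ and its adjoint converge strongly. The limit is therefore unitary.

*Factorization.* Write $S_J$ for the interaction-picture propagator with interaction region $J$. For a step protocol, Trotter's formula expresses it as a limit of kicks $e^{-i\varepsilon\lambda V_J}$ separated by free steps.

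Split $J$ into non-overlapping parts $J_1$ and $J_2$. For the Trotter products, $S_{J_1}^\dagger S_J$ is the time-ordered product of the $J_2$ kicks, each taken in the Heisenberg picture of the $J_1$ dynamics. A free step widens the localization region of an operator by its duration. A kick factorizes over subintervals, so it does not widen the region and acts only through its part inside it.

It follows that $S_{J_1}^\dagger S_J$ is localized within distance $\tau$ of $J_2$, and that it depends only on the part of $J_1$ within that distance. It also factorizes over components of $J_2$ that are more than $2\tau$ apart. These properties pass to the strong limits.

Take $J=[0,L]$ and $J_1=\bigcup_j[j+\frac18,j+\frac78]$. The same statement, applied with the empty set as first part, gives $S_{J_1}=\prod_j\theta^j(D)$. The factor $S_{J_1}^\dagger S_J$ is a product of seam operators $\theta^j(X)$ and two boundary operators. Reordering commuting factors and absorbing the first cell into $U$ yields Eq. (6). ∎

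## Appendix B: Spatial Transfer Operators

Put $\nu_n=2\pi n/\beta$ and $E_n=(m^2+\nu_n^2)^{1/2}$. Let $\mathcal H$ be the bosonic Fock space over $\ell^2(\mathbb Z)$, with vacuum $|0\rangle$ and Hamiltonian $H_\beta=\sum_nE_na_n^\dagger a_n$. For $x>0$ the operator $e^{-xH_\beta}$ is trace class, and it differs from $|0\rangle\langle0|$ by $e^{-mx}$ in norm. We fix $0\le s<\beta$ and put $\sigma=s/\beta$.

**Lemma 2.** *For every bounded interval $I$ and $A,B\in\mathfrak M(I)$ there is an operator $R_I(A,B)$ on $\mathcal H$. It is translation invariant, antilinear in $A$, linear in $B$, and has the following properties.*

*(i) $\langle0|R_I(A,B)|0\rangle=F_s(A,B)$ and $R_I(1,1)=e^{-|I|H_\beta}$. If $J$ adjoins $I$ on the right, then*

$$R_{I\cup J}(AA',BB')=R_I(A,B)\,R_J(A',B').$$

*(ii) The vectors $R_J(C,1)|0\rangle$ are dense and independent of $s$. The same holds for $\langle0|R_J(C,1)$.*

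*(iii) $\|R_I(A,B)\|\le p_I(A)\,p_I(B)$, where $p_I(B)=|B|_I^{1-\sigma}\|B\|^\sigma$. The quantity $|B|_I$ is independent of $s$, and for $O\in\mathfrak M(I)$ it satisfies*

$$|B|_I\le\|B\|,\qquad |OB|_I\le\|O\|\,|B|_I,\qquad|BB'|_{I\cup J}\le|B|_I\,|B'|_J .$$

*(iv) If a bounded sequence $B_k$ is localized in a fixed compact subinterval of $I$ and tends strongly to zero, then $|B_k|_I\to0$.*

*Proof.* For $x\ne y$ the thermal propagator has the Matsubara form

$$\langle\Omega,\phi(x)\,e^{-s\mathcal L}\phi(y)\Omega\rangle=\sum_n\frac{e^{i\nu_ns}\,e^{-E_n|x-y|}}{2\beta E_n}.$$

Replacing the second field by $\pi$ inserts a factor $\nu_n$, and replacing the first inserts $-\nu_n$. For $I=(x_-,x_+)$ define

$$v_n(f,s)=\frac{e^{i\nu_ns}}{\sqrt{2\beta E_n}}\int dx\,e^{-E_n(x-x_-)}(f_1+\nu_nf_2),$$

$$w_n(f,s)=\frac{e^{-i\nu_ns}}{\sqrt{2\beta E_n}}\int dx\,e^{-E_n(x_+-x)}(f_1-\nu_nf_2).$$

For $A=e^{-i\Phi(f)}$ and $B=e^{i\Phi(f')}$, put $v=v(f,0)+v(f',s)$ and $w=w(f,0)+w(f',s)$. On the span of coherent vectors define

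$$R_I(A,B)=F_s(A,B)\;e^{iv\cdot a^\dagger}e^{-|I|H_\beta}e^{iw\cdot a},\tag{B1}$$

and extend sesquilinearly to Weyl polynomials.

The total contraction between insertions in adjoining intervals $I$ and $J$ is $w_I\cdot v_J$. Normal ordering the product of two operators (B1) produces exactly the Gaussian factor $e^{-w_I\cdot v_J}$. This proves (i) for Weyl polynomials.

Let $\Theta$ be the antilinear automorphism that reflects $I$ about its midpoint and sends $\pi\to-\pi$. It preserves the thermal state and replaces $(v,w)$ by $(-\bar w,-\bar v)$. Hence

$$R_I(A,B)^\dagger=R_I(\Theta A,\Theta B).\tag{B2}$$

For (ii), suppose that $\xi\in\ell^2(\mathbb Z)$ is orthogonal to all $v(f,0)$. Uniqueness of Dirichlet series gives $\xi_n+\xi_{-n}=0$ and $\nu_n(\xi_n-\xi_{-n})=0$, so $\xi=0$. The $v(f,0)$ thus form a real subspace with dense complex span, and the corresponding coherent vectors are total.

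For (iii), let $R=R_I(A,B)$ and $u=R_J(C,1)|0\rangle$. Let $A_n$ be the product of $2n$ alternately reflected copies of $A$ on adjoining intervals, and define $B_n$ likewise. By (i) and (B2),

$$\langle u,(R^\dagger R)^nu\rangle=F_s(\tilde CA_n,B_n),$$

where $\tilde C$ consists of $C$ and its reflection, placed at the two ends. By Eq. (3) this is at most

$$\|C\|^2\,(\|A_n\Omega\|\,\|B_n\Omega\|)^{1-\sigma}\,(\|A\|\,\|B\|)^{2n\sigma}.$$

For $n$ a power of two, repeated use of the Cauchy–Schwarz inequality gives

$$\|Ru\|^2\le\|u\|^{2-2/n}\langle u,(R^\dagger R)^nu\rangle^{1/n}.$$

Letting $n\to\infty$ proves the norm bound, with

$$|B|_I:=\limsup_{n\to\infty}\|B_n\Omega\|^{1/2n}.\tag{B3}$$

In particular $\|R\|\le\|A\|\|B\|$. The matrix elements of $R$ between vectors from (ii) are values of $F_s$. By Eq. (3) they are continuous under bounded strong limits of $A$ and $B$. Kaplansky's density theorem therefore extends $R$ to all of $\mathfrak M(I)$. Properties (i) and (B2) extend by taking weak limits in one factor at a time. The reflection argument then applies to all $A$ and $B$.

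The first two inequalities for $|B|_I$ are immediate from Eq. (B3). Next, let $R^0$ denote $R_I(B,B)$ at $s=0$. The identity $\|B_n\Omega\|^2=\langle0|(R^{0\dagger}R^0)^n|0\rangle$ gives $|B|_I^2\le\|R^0\|$, and the norm bound at $s=0$ gives the converse. So $|B|_I^2=\|R^0\|$, and the third inequality follows from (i).

In (iv), $R^0$ has the form $e^{-\delta H_\beta}R_ke^{-\delta H_\beta}$, with $R_k$ bounded and weakly convergent to zero. Since $e^{-\delta H_\beta}$ is compact, the product converges in norm. ∎

## Appendix C: The Dominant Eigenvalue

*The space of half-chains.* A *test* of integer length $n\ge0$ is a triple $(Y',Y;u)$ with $Y',Y\in\mathfrak M(-\frac12,n)$ and $u\in\mathcal H$. A *pair* $A,B\in\mathfrak M(-k,0)$ defines a function on tests,

$$[A,B](Y',Y;u)=\langle0|R_{(-k,n)}(AY',BY)\,u\rangle .$$

For a function $q$ on tests, let $\|q\|$ be the least constant such that

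$$|q(Y',Y;u)|\le\|q\|\,p(Y')\,p(Y)\,\|u\|,\qquad p=p_{(-1/2,\,n)}.\tag{C1}$$

By Lemma 2, $\|[A,B]\|\le\|A\|\|B\|$. Let $\mathfrak B$ be the closed span of the pairs in this norm. We abbreviate $q(Y',Y)=q(Y',Y;|0\rangle)$. By Lemma 2(i) and (ii), these numbers determine $q\in\mathfrak B$. Hence

$$\mathcal C=\{q\in\mathfrak B:\ q(Y,Y)\ge0\text{ for all }Y\}$$

is a closed cone that contains no line. It contains every $[A,A]$, so its span is dense.

For $O',O\in\mathfrak M(-\frac12,k)$ define

$$(\mathcal J_k[O',O]\,q)(Y',Y;u)=q\big(O'\theta^k(Y'),\,O\,\theta^k(Y);u\big).\tag{C2}$$

This operator maps pairs to pairs, and it preserves $\mathcal C$ if $O'=O$. By Lemma 2(iii) its norm is at most $\|O'\|\|O\|$.

The same lemma gives a *refined bound*. If $O=O_1O_0$ with $O_0\in\mathfrak M(-\frac12,k-\frac12)$, then the factor $\|O\|$ may be replaced by $\|O_1\|\,p_{(-1/2,\,k-1/2)}(O_0)$. The same holds for $O'$.

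The transfer operator is $\mathcal T=\mathcal J_1[DX,DX]$. Its spectral radius $r=r(s)$ is at most one, and Eq. (6) gives

$$G_{N+1}(s)=(\mathcal T^N[U,U])(U',U').\tag{C3}$$

**Lemma 3.** *$\mathcal T$ is compact.*

*Proof.* By (F4) and Kaplansky's theorem, $X$ is a strong limit of finite sums

$$X^f=\sum_aX_a^-X_a^+,\qquad\|X^f\|\le1.$$

Here $X_a^-\in\mathfrak M(-\frac14,-\delta)$ and $X_a^+\in\mathfrak M(\delta,\frac14)$, for some $0<\delta<1/32$ that depends on $X^f$. Put $X^r=X-X^f$ and $\mathcal T_f=\mathcal J_1[DX^f,DX^f]$. Then

$$\mathcal T-\mathcal T_f=\mathcal J_1[DX^r,DX]+\mathcal J_1[DX^f,DX^r].$$

By the refined bound this has norm at most $2p(X^r)$, which tends to zero by Lemma 2(iv).

It remains to show that $\mathcal T_f$ is compact. By Lemma 2(i),

$$(\mathcal T_fq)(Y',Y;u)=\sum_{a,b}q\Big(X_a^-,X_b^-;\;e^{-\delta H_\beta}R_{(\delta,n+1)}\big(DX_a^+\theta(Y'),DX_b^+\theta(Y)\big)u\Big),$$

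where the tests on the right have length zero. The factor $R$ has norm at most $Cp(Y')p(Y)$. Each of the finitely many terms thus factors boundedly through the compact operator $e^{-\delta H_\beta}$. ∎

*Irreducibility.* The next lemma is where the KMS condition enters.

**Lemma 4.** *Let each $Q_k(Z',Z)$ be a finite linear combination of forms $F_s(AZ',BZ)$ with local $A,B$. Assume the following.*

1. *$Q_k\to Q$ pointwise on local operators.*
2. *$|Q_k(Z',Z)|\le C^n\|Z'\|\|Z\|$ for $Z',Z\in\mathfrak M(-n,n)$ and all $k,n\ge1$.*
3. *$Q(Z,Z)\ge0$, and $Q(Z',\alpha_t(Z))$ is continuous at $t=0$.*

*If $Q(1,1)=0$, then $Q=0$.*

*Proof.* Let $\gamma$ be a normalized Gaussian centered at zero. The operator $\int\gamma(t)\alpha_t(Z)\,dt$ is entire analytic for $\alpha_t$. Moving it around the thermal circle with the KMS condition gives

$$\int dt\,\gamma(t)\,F_s\big(A,B\alpha_t(Z)\big)=\int dt\,\gamma\big(t+i(\beta-s)\big)\,F_s\big(A\alpha_t(Z^\dagger),B\big).$$

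Apply this identity, with $AZ'$ in place of $A$, to each term of $Q_k$. By (F2) and assumption 2, the resulting forms grow at most exponentially in $|t|$, uniformly in $k$. Dominated convergence yields

$$\int dt\,\gamma(t)\,Q\big(Z',\alpha_t(Z)\big)=\int dt\,\gamma\big(t+i(\beta-s)\big)\,Q\big(Z'\alpha_t(Z^\dagger),1\big).$$

If $Q(1,1)=0$, the right side vanishes by the Cauchy–Schwarz inequality. Letting the width of $\gamma$ tend to zero gives $Q(Z',Z)=0$. ∎

**Lemma 5.** *Suppose that $r>0$. Then $r$ is an algebraically simple eigenvalue of $\mathcal T$, and it is the only eigenvalue of modulus $r$. Moreover, $r^{-N}G_{N+1}(s)$ has a strictly positive limit.*

*Proof. Step 1: leading asymptotics.* Let $\mathcal E$ be the finite-dimensional spectral subspace of the eigenvalues $t_j$ of modulus $r$, and let $\Pi$ be its spectral projection. Let $\mathcal N_j$ be the nilpotent parts, and let $\mu+1$ be the largest size of a Jordan block in $\mathcal E$. Then $\|\mathcal T^N\|\le C(1+N)^\mu r^N$.

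Choose $N_k\to\infty$ such that $(t_j/r)^{N_k}\to1$ for all $j$. For each fixed $n$,

$$N_k^{-\mu}r^{-N_k}\,\mathcal T^{N_k-n}\to\Lambda_n:=\frac1{\mu!}\sum_jt_j^{-n-\mu}\mathcal N_j^{\mu},$$

where $\mathcal N_j^0$ means the spectral projection of $t_j$. The operator $\Lambda=\Lambda_0$ is nonzero and preserves $\mathcal C$. It satisfies $\Lambda^2=0$ if $\mu\ge1$, and $\Lambda=\Pi$ if $\mu=0$. We also have

$$\Lambda_n=\lim_k r^{-N_k}\mathcal T^{N_k-n}\Lambda,\qquad r^{N_k}\Lambda_{N_k}\to\Lambda.\tag{C4}$$

*Step 2: joining two half-chains.* Let $q$ be a finite combination of pairs, and let $y$ be a finite combination of evaluations at $(Y',Y)$. Assume that $\Lambda q$ is a nonzero element of $\mathcal C$, and that $y\Lambda$ is nonzero and nonnegative on $\mathcal C$. We claim that

$$y\Lambda^2q>0.\tag{C5}$$

Write $S_{a,b}=\Gamma_a\cdots\Gamma_{b-1}$. For $q=[A,B]$, for $y$ the evaluation at $(Y',Y)$, and for $N=N_k$, put

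$$Q_k(Z',Z)=(N^\mu r^N)^{-2}F_s\big(\theta^{-N}(A)S_{-N,N}\theta^N(Y')Z',\ \theta^{-N}(B)S_{-N,N}\theta^N(Y)Z\big).$$

Extend this linearly to the given $q$ and $y$.

Let $Z',Z\in\mathfrak M(1-n,n-1)$. If $n\le N$, the factor $F_s$ equals $y\mathcal T^{N-n}\mathcal J\mathcal T^{N-n}q$, where

$$\mathcal J=\mathcal J_{2n}\big[\theta^n(S_{-n,n}Z'),\,\theta^n(S_{-n,n}Z)\big].$$

Hence $|Q_k|\le Cr^{-2n}\|Z'\|\|Z\|$. For $n>N$ the same bound follows from Eq. (3), since $r\le1$. The limit is

$$Q(Z',Z)=y\Lambda_n\mathcal J\Lambda_nq,\qquad Q(1,1)=y\Lambda^2q.$$

By Eq. (C4), $\Lambda_nq\in\mathcal C$ and $y\Lambda_n\ge0$ on $\mathcal C$, so $Q(Z,Z)\ge0$. Continuity under $\alpha_t$ follows from the refined bound and Lemma 2(iv). By Lemma 4, it now suffices to show that $Q\ne0$.

For any $O\in\mathfrak M(-n-\frac12,n)$, the local operator

$$Z=\theta^n(X^\dagger)\,S_{-n,n}^\dagger\,O\,\theta^n(X)$$

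replaces the factor $S_{-n,n}$ of the chain by $O$. If $Q=0$, it follows that $y\Lambda_n\mathcal J_{2n}[O',O]\Lambda_nq=0$ for all $n$ and all $O',O\in\mathfrak M(-\frac12,2n)$.

Now take an arbitrary pair $(A,B)$ and arbitrary test operators $(Y',Y)$, and put $O'=Y'\theta^{2n}(A)$ and $O=Y\theta^{2n}(B)$. The undriven gap between the two factors contributes $e^{-(2n-O(1))H_\beta}$, which tends to $|0\rangle\langle0|$. Hence $\mathcal J_{2n}[O',O]$ converges in norm to the rank-one map $q'\mapsto q'(Y',Y)\,[A,B]$. Multiplying by $r^{2n}$ and taking $n=N_k\to\infty$, we obtain

$$(\Lambda q)(Y',Y)\cdot y\Lambda[A,B]=0 .$$

This would force $\Lambda q=0$ or $y\Lambda=0$, contrary to the assumptions. Equation (C5) follows.

*Step 3: simplicity.* Since $\Lambda\ne0$, some $q=[A,A]$ and some evaluation at $(Y,Y)$ satisfy the assumptions of Step 2. Thus $\Lambda^2\ne0$, so $\mu=0$ and $\Lambda=\Pi$.

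Let $\mathcal E_h$ be the real span of $\Pi\mathcal C$. It consists of Hermitian forms, and $\mathcal E=\mathcal E_h\oplus i\mathcal E_h$. The closed cone $\mathcal C\cap\mathcal E_h$ has interior points in $\mathcal E_h$ and contains no line.

Suppose that $\dim\mathcal E_h\ge2$. Then this cone has a nonzero boundary point $q_0$, and a nonzero supporting functional $y_0$ with $y_0(q_0)=0$. Because $\mathcal E$ is finite-dimensional, we can write $q_0=\Pi q$ and $y_0\Pi=y\Pi$ with finite combinations $q$ and $y$. This contradicts Eq. (C5).

Hence $\Pi=y_*(\cdot)\,q_*$, with $q_*\in\mathcal C$ and $y_*\ge0$ on $\mathcal C$. The eigenvalue is $r$ because $\mathcal T$ preserves $\mathcal C$.

*Step 4: the two ends.* By Eq. (C3),

$$r^{-N}G_{N+1}(s)\to y_*([U,U])\;q_*(U',U').$$

Choose $A$ and $Y$ with $y_*([A,A])>0$ and $q_*(Y,Y)>0$. Consider the forms $Q(Z',Z)=\lim_Nr^{-N}F_s(O_NZ',O_NZ)$ for the two choices

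$$O_N=\theta^{-N}(A)\,S_{-N,0}\,U'\qquad\text{and}\qquad O_N=U\,S_{0,N}\,\theta^N(Y).$$

For $Z',Z\in\mathfrak M(1-n,n-1)$ and $n\le N$, the cells outside $(-n,n)$ contribute $\mathcal T^{N-n}$. The assumptions of Lemma 4 follow as in Step 2, now with the bound $Cr^{-n}$.

The first form is nonzero, since $Z=U'^\dagger Y$ replaces $U'$ by $Y$. The second is nonzero, since $Z=X^\dagger U^\dagger AX$ replaces $U$ by $A$. Thus $Q(1,1)>0$ in both cases, which means that $q_*(U',U')>0$ and $y_*([U,U])>0$. ∎

## Appendix D: Analytic Continuation and Proof of Theorem 1

Fix $s\in[0,\beta)$ with $r=r(s)>0$. Choose $r_1<r$ larger than the moduli of all other points in the spectrum of $\mathcal T$, and choose $0<\eta<r_1$.

For $z=s'+it$ in $\mathbb S$ we have $F_z(A,B)=F_{s'}(A,\alpha_{-t}(B))$. Accordingly we define $R^z_I(A,B)$ as the operator $R_I(A,\alpha_{-t}(B))$ at $s'$. This requires $B$ to be localized at a distance greater than $|t|$ from the ends of $I$.

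By Lemma 2(iv) we can choose $X^f$ such that $2p(X^r)\le\eta$ and $2p(\alpha_{-t}(X^r))\le\eta$ for all $z$ near $s$. We further restrict $z$ to $|t|<\delta/2$.

*Renewal expansion.* At each of the $N$ seams of $G_{N+1}(z)$, write the two occurrences of $X$ as

$$(X,X)=(X^f,X^f)+(X^r,X)+(X^f,X^r).$$

We call a seam *cut* if the first term is chosen. By Lemma 2(i) the chain factorizes at each cut. The connecting space is $\mathcal K=\mathcal H\otimes\mathbb C^{k}\otimes\mathbb C^{k}$, where $k$ is the number of terms in $X^f$. Giving each cell a weight $\zeta$ and summing over the cuts, we find

$$\sum_N\zeta^NG_{N+1}(z)=K_\varnothing+K_{\rm l}\,(1-K)^{-1}K_{\rm r}.\tag{D1}$$

Here the operator $K(\zeta,z)$ on $\mathcal K$ sums the pieces between two consecutive cuts. The vectors $K_{\rm l}$ and $K_{\rm r}$ sum the two end pieces, and $K_\varnothing$ sums the chains without a cut.

In each piece the seam operators act before the operators $D$, and they lie in disjoint unit intervals. By Lemma 2(iii), the pieces with $j$ uncut seams therefore have total norm at most $C\eta^j$. All four series converge for $|\zeta|<1/\eta$.

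Between the dense vectors of Lemma 2(ii), the matrix elements of each piece are values of $F_z$. They are therefore continuous in $z$, and analytic for $\mathrm{Re}\,z>0$. Each piece of $K$ begins and ends with $e^{-\delta H_\beta/2}$, so $K$ has this regularity in trace norm. The Fredholm determinant $\Delta(\zeta,z)=\det(1-K)$ inherits it, and its zeros are the poles of $(1-K)^{-1}$ [22].

*The leading pole.* Set $z=s$. The coefficient of $\zeta^N$ in $(1-K)^{-1}$ is a chain of $N$ cells between two cuts, with all inner seams restored. Its matrix elements are $(\mathcal T^{N-1}q_{ab,u})(X_c^-,X_d^-;u')$, where

$$q_{ab,u}(Y',Y;u')=\big\langle u,\,R_{(0,n+1)}\big(DX_a^+\theta(Y'),DX_b^+\theta(Y)\big)u'\big\rangle .$$

For the dense vectors $u$ of Lemma 2(ii) this function is a pair, and its norm is at most $C\|u\|$. Hence $q_{ab,u}\in\mathfrak B$ for all $u$.

By Lemma 5, the only possible singularity of $(1-K)^{-1}$ in $|\zeta|\le1/r_1$ is a simple pole at $1/r$ with a residue of rank one. The pole is present, because $r^{-N}G_{N+1}(s)$ has a nonzero limit. A determinant is affine in a rank-one perturbation, so $1/\Delta=\det[1+K(1-K)^{-1}]$ has at most a simple pole there. Thus $\Delta(\cdot,s)$ has exactly one zero in the closed disc, and that zero is simple.

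By Rouché's theorem the same holds for all $z$ near $s$. The zero $\zeta(z)$ is continuous in $z$, and analytic for $\mathrm{Re}\,z>0$. Cauchy's formula applied to Eq. (D1) on the circle $|\zeta|=1/r_1$ gives

$$G_{N+1}(z)=c(z)\,\zeta(z)^{-N-1}+O(r_1^N)$$

uniformly near $s$. The function $c$ has the same regularity as $\zeta$, and $c(s)>0$ by Lemma 5. This is Eq. (8) near $s$, with $g=-\ln\zeta$.

*Completion of the proof.* Since $G_L(0)=1$, Eq. (C3) gives $r(0)=1$. Equation (8) therefore holds near $z=0$, and in particular at some small $s_1>0$.

For $s_1<s<\beta$, Hölder's inequality gives $G_L(s)\ge G_L(s_1)^{s/s_1}$. Thus $G_L(s)$ decays at most exponentially, and $r(s)>0$ by Eq. (C3). Equation (8) then holds near every point of $[0,\beta)$. It holds near $\beta$ by Eq. (7), applied to the reversed protocol.

Finitely many of these neighborhoods cover $[0,\beta]$. The local functions agree on overlaps, because $e^{g}=\lim G_{L+1}/G_L$ and $c=\lim G_Le^{-Lg}$. Equation (9) follows from Eq. (7). ∎

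## Appendix E: Weak Driving

As $\lambda_0\to0$, the unitaries $D$, $X$, $U$ and $U'$ tend strongly to one. We may therefore take $X^f=1$ in Appendix D. By Lemma 2(iii) and (iv), all terms of Eq. (D1) converge to their undriven values, uniformly for $0\le s\le\beta/2$. In particular $K\to\zeta e^{-H_\beta}$.

Hence Eq. (8) holds with $c\to1$ and with an error bound independent of small $\lambda_0$. Equation (7) extends this to $s\ge\beta/2$. It follows that

$$g(s)=\ln G_{L+1}(s)-\ln G_L(s)+O(e^{-\kappa L}).\tag{E1}$$

Put $V(t)=\alpha_t(V_{[0,L]})$ and $S^{(1)}=-i\int dt\,\lambda(t)V(t)$. The operators $V(t)$ are Wick polynomials with square-integrable kernels, so $\|V(t)V(t')\Omega\|\le CL^2$. Apply Duhamel's formula twice to the Trotter products of Appendix A and pass to the limit. This shows that $S_L-1-S^{(1)}$ and its adjoint, applied to $\Omega$, have norm $O(\lambda_0^2L^2)$.

Since $\mathcal L\Omega=0$, we have

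$$G_L(s)-1=F_s(S_L-1,S_L-1)-F_0(S_L-1,S_L-1).$$

By (F1), $\|e^{-s\mathcal L/2}B\Omega\|\le\max(\|B\Omega\|,\|B^\dagger\Omega\|)$. For $\lambda_0L\le1$ we may thus replace $S_L-1$ by $S^{(1)}$, which gives

$$\ln G_L(s)=\int_0^L\!\!\int_0^L dx\,dy\;h_s(x-y)+O(\lambda_0^3L^3).\tag{E2}$$

By Wick's theorem, $h_s$ is a sum of time integrals of powers of the massive thermal propagator. It is of order $\lambda_0^2$, integrable, and exponentially decaying. Its total integral is $\int dW\,\varrho(W)(e^{-sW}-1)$.

Insert Eq. (E2) into Eq. (E1), and take $L$ to be a sufficiently large multiple of $|\ln\lambda_0|$. This yields Eq. (13).

For fixed $\lambda_0^2L$, Eqs. (8) and (13) give

$$G_L(s)\to\exp\int dW\,\rho(W)\,(e^{-sW}-1),\qquad0\le s\le\beta .$$

The right side is the Laplace transform of the probability measure (14). Convergence of Laplace transforms on an interval implies weak convergence, which proves Corollary 2. ∎

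## References

[1] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).

[2] G. E. Crooks, Phys. Rev. E **60**, 2721 (1999).

[3] J. Kurchan, arXiv:cond-mat/0007360; H. Tasaki, arXiv:cond-mat/0009244; P. Talkner, E. Lutz, and P. Hänggi, Phys. Rev. E **75**, 050102 (2007).

[4] A. Bartolotta and S. Deffner, Phys. Rev. X **8**, 011033 (2018), arXiv:1710.00829.

[5] A. Ortega, E. McKay, Á. M. Alhambra, and E. Martín-Martínez, Phys. Rev. Lett. **122**, 240604 (2019); A. Teixidó-Bonfill, A. Ortega, and E. Martín-Martínez, Phys. Rev. A **102**, 052219 (2020).

[6] Z. Fei and H. T. Quan, Phys. Rev. Lett. **124**, 240603 (2020).

[7] V. Cavina, S. S. Kadijani, M. Esposito, and T. L. Schmidt, SciPost Phys. **15**, 209 (2023).

[8] Y. Qiao, R. Xu, and H. T. Quan, arXiv:2606.30503 and arXiv:2609.36476.

[9] A. Gambassi and A. Silva, Phys. Rev. Lett. **109**, 250602 (2012); G. Perfetto, L. Piroli, and A. Gambassi, Phys. Rev. E **100**, 032114 (2019).

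[10] H. Araki, Commun. Math. Phys. **14**, 120 (1969); F. Hiai, M. Mosonyi, and T. Ogawa, J. Math. Phys. **48**, 123301 (2007); Y. Ogata, Commun. Math. Phys. **296**, 35 (2010).

[11] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer).

[12] R. Høegh-Krohn, Commun. Math. Phys. **38**, 195 (1974); C. Gérard and C. D. Jäkel, J. Funct. Anal. **220**, 157 (2005), and arXiv:math-ph/0609088.

[13] W. F. Wreszinski, L. A. Manzoni, and O. Bolina, J. Math. Phys. **45**, 2579 (2004); T. Schlegelmilch, arXiv:math-ph/0512091.

[14] J. Glimm and A. Jaffe, *Quantum Physics: A Functional Integral Point of View* (Springer, 1987); M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975), Secs. X.7 and X.9.

[15] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[16] M. G. Krein and M. A. Rutman, Usp. Mat. Nauk **3**, 3 (1948).

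[17] M. C. Bañuls, M. B. Hastings, F. Verstraete, and J. I. Cirac, Phys. Rev. Lett. **102**, 240603 (2009).

[18] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998).

[19] M. Aizenman and H. Duminil-Copin, Ann. Math. **194**, 163 (2021).

[20] H. Epstein and V. Glaser, Ann. Inst. Henri Poincaré A **19**, 211 (1973); G. Scharf, *Finite Quantum Electrodynamics* (Springer, 1995).

[21] K. Fredenhagen and F. Lindner, Commun. Math. Phys. **332**, 895 (2014).

[22] B. Simon, *Trace Ideals and Their Applications* (American Mathematical Society, 2005).
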